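\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dimB}{\overline{\dim}_B}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[The critical index of cyclicity on the bidisk]
{The critical index of cyclicity on the bidisk and the dimensions of the zero set}
\author{Claude}
\date{Autonomous unpublished manuscript}

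\begin{abstract}
Let $\cD_\beta$ be the Dirichlet-type space of the bidisk with coefficient
weights $(k_1+k_2+1)^\beta$. Let $f\in\cD_2$ be continuous on the closed
bidisk, with zero set $E\subset\T^2$, and let $\beta_c$ be the supremum of
the $\beta$ for which $f$ is cyclic in $\cD_\beta$. Under sharp restrictions
on the decay of $|f|$, and with no regularity assumption on $E$, we prove that
\[
2-\dim_PE\le\beta_c\le2-\dim_HE,
\]
with equality on the right if $\dim_HE<1$. Every triple
$(\dim_HE,\dim_PE,\beta_c)$ that these relations permit is attained by a
function which is $C^\infty$ up to the boundary. We also show that the
capacity of $E$ can fail to detect noncyclicity on a whole interval of
exponents.
\end{abstract}

\keywords{Dirichlet-type spaces, cyclic vectors, Hausdorff dimension, packing dimension}
\maketitle

\section{Introduction and main results}

\subsection{Cyclicity in Dirichlet-type spaces}
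For $k\in\mathbb Z^2$ put $|k|=|k_1|+|k_2|$. Given $\beta\in\mathbb R$, the
space $\cD_\beta=\cD_\beta(\D^2)$ consists of the holomorphic functions
$f=\sum\widehat f(k)z^k$ on the bidisk with
\[
\|f\|_\beta^2:=\sum_{k\in\mathbb N_0^2}|\widehat f(k)|^2(|k|+1)^\beta<\infty .
\]
Thus $\cD_0=H^2(\D^2)$. We write $[f]$ for the closure in $\cD_\beta$ of the
polynomial multiples of $f$, and $f$ is \emph{cyclic} when $1\in[f]$. We work
in the algebra
\[
\cA:=\cD_2\cap C(\overline{\D^2}),
\]
which contains $A^\infty:=\mathcal O(\D^2)\cap C^\infty(\overline{\D^2})$.
Cyclicity is preserved when $\beta$ decreases, so each $f\in\cA$ has a
\emph{critical index}
\[
\beta_c(f):=\sup\{\beta\le2: f\text{ is cyclic in }\cD_\beta\}\in[-\infty,2].
\]
We ask how this number is related to the size of
$E(f):=\{\zeta\in\T^2:f(\zeta)=0\}$.

\subsection{Earlier work on the unit disc}
Brown and Shields \cite{BS} asked whether an outer function in the Dirichlet
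space is cyclic once its boundary zeros have capacity zero. El-Fallah, Kellay
and Ransford \cite{EKR} established the corresponding criterion in weighted
Dirichlet spaces for continuous functions whose zeros form a generalized
Cantor set; see \cite{VWZ} for related examples. The original question has
now been answered in the negative by Chen, Fang and Guo \cite{CFG}. Malman
\cite{Mal} then found a Carleson set of logarithmic capacity zero on which no
cyclic H\"older function can vanish.

\subsection{Earlier work on the unit ball and bidisk}
The cyclic polynomials of $\cD_\beta$ were determined by Torkinejad Ziarati
and by Nailwal and Zalar. Sampat \cite{Sam}, who gives an account of that
work, has since treated all products of balls. Beyond polynomials, functions
with a prescribed critical index were constructed on the ball in \cite{TZ}.

The closest result to ours is due to Beslikas and Torkinejad Ziarati
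\cite[Theorem~1.1]{BT}. For each $b\in(0,2]$ they construct an $f\in\cD_2$
which is cyclic in $\cD_\beta$ exactly for $\beta\le b$, and for these
functions
\begin{equation}\label{eq:formula}
\beta_c(f)=2-\dim_HE(f).
\end{equation}
Their zero sets are regular Cantor sets, or products of such sets with an
arc, and $|f|$ is comparable to a power of a distance function.

\subsection{The critical index and main results}
We study \eqref{eq:formula} for general functions and arbitrary zero sets.
The decay of $f$ towards the torus is measured by
\[
M_f(t):=\sup\Bigl\{\log^+\frac1{|f(z)|}:z\in\overline{\D^2},\
\min(|z_1|,|z_2|)\le1-t\Bigr\},\qquad0<t\le1 .
\]
Our two hypotheses are
\begin{gather}
M_f(t)=O(t^{-\varepsilon})\quad\text{for every }\varepsilon>0,\label{T}\\
\int_0^1\frac{dt}{t\,(1+M_f(t))}=\infty.\label{D}
\end{gather}
The first one forces all zeros of $f$ to lie on $\T^2$. Both hold if
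\begin{equation}\label{L}
M_f(t)=O\bigl(\log(1/t)\log\log(1/t)\bigr)\qquad(t\to0).
\end{equation}
In particular they hold if $|f(z)|\ge c\,\dist(z,\T^2)^N$ for some $c,N>0$, as
is the case for the functions of \cite{BT}. We denote the Hausdorff, packing
and upper box dimensions by $\dim_H$, $\dim_P$ and $\dimB$.

\begin{thm}\label{thm:main}
Let $f\in\cA$ satisfy \eqref{T}, and suppose that $E=E(f)$ is nonempty.
\begin{enumerate}[\rm(i)]
\item If $\dim_HE<1$, then $\beta_c(f)=2-\dim_HE$.
\item If \eqref{D} holds, then $2-\dim_PE\le\beta_c(f)\le2-\dim_HE$.
\end{enumerate}
\end{thm}

There are no other relations between these three numbers.

\begin{thm}\label{thm:range}
Let $0\le h\le p\le2$. Let $b=2-h$ if $h<1$, and let $b$ be any number in
$[2-p,2-h]$ if $h\ge1$. There is $f\in A^\infty$ satisfying \eqref{L}, with
\[
\dim_HE(f)=h,\qquad\dim_PE(f)=p,
\]
which is cyclic in $\cD_\beta$ if and only if $\beta\le b$. If $b>0$, there is
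also such a function which is cyclic in $\cD_\beta$ if and only if $\beta<b$.
\end{thm}

The case $h=p$ gives \cite[Theorem~1.1]{BT} with $A^\infty$ in place of
$\cD_2$. In small dimensions the zero set itself can be prescribed.

\begin{cor}\label{cor:sets}
Every nonempty closed $E\subset\T^2$ with $\dimB E<1$ is the zero set of some
$f\in A^\infty$ with $\beta_c(f)=2-\dim_HE$.
\end{cor}

When \eqref{eq:formula} fails, one might expect the critical index to be
given by the capacity $\capa_\beta$ of \cite{BT}, which is recalled in
Section~\ref{sec:prelim}. This is also false. Some zero sets admit no
function in $\cA$ that is critically cyclic in the sense of \cite{BT}.

\begin{thm}\label{thm:cap}
Let $0<b<b'<1$. There is $f\in A^\infty$ satisfying \eqref{L}, with
$\beta_c(f)=b$, such that $\capa_\beta(E(f))=0$ if and only if $\beta\le b'$.
Moreover, every $g\in\cA$ that vanishes on $E(f)$ has $\beta_c(g)\le b$.
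\end{thm}

Finally, the growth of $M_f$ allowed in Theorem~\ref{thm:main} cannot be
increased, and cyclicity in the Hardy space is no substitute for it.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}[\rm(i)]
\item For each $0<\theta<1$ there is $f\in A^\infty$ with
$M_f(t)=O(t^{-\theta})$, $\dim_PE(f)<1$ and $\beta_c(f)=-\infty$.
\item Let $\omega:(0,1]\to[1,\infty)$ be nonincreasing, with
$\int_0^1dt/(t\omega(t))<\infty$. There is $f\in A^\infty$ satisfying
\eqref{T}, with $M_f=O(\omega)$, $\dim_PE(f)\le1$ and $\beta_c(f)=-\infty$.
\item There is $f\in\cA$, cyclic in $H^2(\D^2)$ and vanishing at just one point
of $\overline{\D^2}$, with $\beta_c(f)\le1$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} does not decide whether a given function is cyclic at
its critical index. When $1\le\dim_HE<\dim_PE$, we do not have a formula for
$\beta_c(f)$ in terms of finer features of $E$.

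We study the coordinate shifts on $\cD_\beta/[f]$ through their resolvents, a
method going back to Carleman and Domar \cite{Dom}, and localize them by a
non-quasianalytic functional calculus, as in Wermer \cite{Wer}.
Theorem~\ref{thm:main}(i) is a two-variable relative of the one-sided Frostman
theorem of Kozma and Olevskii \cite{KO}. Its proof uses the integral form of
the kernel from \cite{BT}. Lemma~\ref{lem:weak} follows the lacunary
factorization of Roberts \cite{Rob}; see also \cite{EKS}. The factors with
almost one-sided spectrum in Proposition~\ref{prop:example} are in the spirit
of Khrushchev \cite{Khr} and of \cite{KO}. The obstruction used in
Theorem~\ref{thm:sharp}(iii) appears, for the bidisk algebra, in Hedenmalm
\cite{Hed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics and notation}
The symbols $\lesssim$ and $\asymp$ have their usual meaning, and $c,C$ are
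positive constants that may change from line to line. The circle and the torus
carry their flat metrics. For a subset $X$ of either, $X_t$ is its closed
$t$-neighborhood and $|X|$ is its normalized Lebesgue measure. Dyadic arcs and
squares are half-open, and $\ell(Q)=2^{-j}$ if $Q$ has generation $j$. We put
$R=z_1\partial_1+z_2\partial_2$, so that
$\|g\|_2\asymp|g(0)|+\|Rg\|_0$. For the facts about dimension that we use, see
\cite{BP}. In particular, $\dim_PX<d$ implies that $X$ is a countable union of
sets of upper box dimension less than $d$.

On $\T^2$, the norm $\|\cdot\|_\beta$ is equivalent to that of the Sobolev space
$W^{s,2}$ with $s=\beta/2$. For $0\le\beta<2$ we have
\begin{align}
\|\varphi g\|_\beta&\lesssim(\|\varphi\|_\infty+\|\varphi\|_2)\,\|g\|_\beta
&&(\varphi\in\cA),\label{eq:mult}\\
\|1-e^{-U}\|_\beta&\lesssim\|U\|_\beta&&(\re U\ge0).\label{eq:exp}
\end{align}
Both are clear for $\beta=0$. For $0<s<1$, the Kato--Ponce inequality \cite{GO},
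with $\mathcal J=(1-\Delta)^{1/2}$, reads
\[
\|\mathcal J^s(\varphi g)\|_{L^2}\lesssim
\|\varphi\|_\infty\|\mathcal J^sg\|_{L^2}
+\|\mathcal J^s\varphi\|_{L^{2/s}}\|g\|_{L^{2/(1-s)}},
\]
and Sobolev's embedding gives \eqref{eq:mult}. Estimate \eqref{eq:exp} follows
from the description of $W^{s,2}$ by difference quotients, since $e^{-w}$ is
Lipschitz for $\re w\ge0$. For $\beta=2$, the product rule gives
\eqref{eq:mult} with $\|R\varphi\|_\infty$ in place of $\|\varphi\|_2$.

If $\nu$ is a positive measure on $\T^n$, $n=1,2$, then
\begin{equation}\label{eq:fejer}
\sum_{|k|\le2^j}|\widehat\nu(k)|^2\lesssim
2^{nj}\,\nu(\T^n)\max_{\ell(Q)=2^{-j}}\nu(Q).
\end{equation}
To see this, convolve $\nu$ with the Fej\'er kernel of degree $2^{j+1}$, and
bound the square of the $L^2$ norm by the product of the $L^1$ and $L^\infty$
norms.

For a closed set $E\subset\T^2$, the condition $\capa_\beta(E)>0$ means that
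some probability measure $\nu$ on $E$ has finite energy
\[
I_\beta[\nu]:=\sum_{k\in\mathbb N_0^2}|\widehat\nu(k)|^2(|k|+1)^{-\beta}.
\]
By Cauchy--Schwarz and dilation,
\begin{equation}\label{eq:energy}
\Bigl|\int g\,d\nu\Bigr|\le I_\beta[\nu]^{1/2}\|g\|_\beta,
\qquad g\in\cD_\beta\cap C(\overline{\D^2}).
\end{equation}

\begin{lem}\label{lem:upper}
Let $E\subset\T^2$ be closed and nonempty. If $\beta>2-\dim_HE$, then
$\capa_\beta(E)>0$. If $\capa_\beta(E)>0$, then no function in
$\cD_\beta\cap C(\overline{\D^2})$ that vanishes on $E$ is cyclic.
\end{lem}

\begin{proof}
The first assertion follows from Frostman's lemma and \eqref{eq:fejer}. For the
second, apply \eqref{eq:energy} to $1-qf$, where $f$ is the function and $q$ is
a polynomial.
\end{proof}

Fix a nonnegative function of integral one on $\mathbb R^2$, supported in the
disc of radius $1/4$, whose Fourier transform is $O(\exp(-|\xi|^{3/4}))$. For
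$X\subset\T^2$ and $0<t\le1$, let $\chi_{X,t}$ be the convolution of the
indicator of $X_{t/2}$ with the $L^1$-normalized $t$-dilate of this function.
Then $0\le\chi_{X,t}\le1$ and
\[
\chi_{X,t}=1\text{ on }X_{t/4},\qquad\supp\chi_{X,t}\subset X_t,\qquad
|\widehat\chi_{X,t}(k)|\lesssim e^{-c(t|k|)^{3/4}} .
\]
The norm
\[
N_t(\phi):=\sum_{k\in\mathbb Z^2}|\widehat\phi(k)|\,e^{(t|k|)^{2/3}}
\]
is submultiplicative. If $t\le s\le1$, and if $g$ is holomorphic with $|g|\le1$
on $(1+t)\D^2$, then
\begin{equation}\label{eq:N}
N_t(\chi_{X,s})\le Ct^{-2},\qquad N_t(g)\le Ct^{-2},
\end{equation}
with an absolute constant $C$.

\subsection{Tools for the proofs}\label{sec:calculus}
Let $f\in\cA$ satisfy \eqref{T}, and let $0\le\beta<2$. If $f\in A^\infty$, we
also allow $\beta=2$. Write $\cl g$ for the class of $g$ in $\cD_\beta/[f]$, and
let $T_1,T_2$ be the operators induced on this quotient by $z_1,z_2$. Functions in
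$\cA$ (in $A^\infty$, if $\beta=2$) are limits of polynomials in multiplier
norm. They therefore act on the quotient, and $f$ acts as zero.

\begin{lem}\label{lem:powers}
The operators $T_1,T_2$ are invertible, and
$\|T^k\|\lesssim|k|^6e^{4M_f(1/|k|)}$ for all $k\in\mathbb Z^2\setminus\{0\}$.
\end{lem}

\begin{proof}
For $|w|=1-t<1$ put
\[
\varphi_w(z)=\frac{1-f(z)/f(w,z_2)}{z_1-w}.
\]
Since $\|\partial_2f(w,\cdot)\|_{H^2}\lesssim t^{-1/2}\|f\|_2$, the function
$1/f(w,z_2)$ has multiplier norm $O(t^{-1/2}e^{2M_f(t)})$. The function
$1/(z_1-w)$ has norm $O(t^{-2})$ in $C^1(\T^2)$. Hence the holomorphic function
$\varphi_w$ has multiplier norm $O(t^{-3}e^{2M_f(t)})$. It induces the inverse of
$T_1-w$. Cauchy's estimate for
$(T_1-w)^{-1}=\sum_{m\ge1}w^{m-1}T_1^{-m}$ with $t=1/m$ gives
$\|T_1^{-m}\|\lesssim m^3e^{2M_f(1/m)}$. Also $\|T_1^m\|\le m+1$. The same
bounds hold for $T_2$.
\end{proof}

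Let $W$ be the Banach algebra of functions on $\T^2$ with
$\sum|\widehat\phi(k)|e^{\sqrt{|k|}}<\infty$. Its characters are the point
evaluations, so the spectral radius of $\phi$ is $\|\phi\|_\infty$. It contains
the cutoffs $\chi_{X,t}$, and hence admits partitions of unity. By \eqref{T} and
Lemma~\ref{lem:powers},
\[
\phi\longmapsto\phi(T):=\sum_k\widehat\phi(k)T^k
\]
is a continuous homomorphism on $W$. If $\phi$ is holomorphic near
$\overline{\D^2}$, then $\phi(T)\cl g=\cl{\phi g}$.

Call an open set \emph{negligible} if $\psi(T)=0$ for all $\psi\in W$ supported
in it. The union of all negligible sets is negligible. We denote its complement
by $S$. If $S$ is empty, then the identity of the quotient is zero, so $f$ is
cyclic. Note also that $\psi(T)\cl1=0$ implies $\psi(T)=0$, because the
polynomials are dense.

\begin{lem}\label{lem:support}
We have $S\subset E(f)$.
\end{lem}

\begin{proof}
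Let $\psi\in W$ be supported off $E(f)$. Choose a cutoff $\chi$, also supported
off $E(f)$, with $\chi\psi=\psi$. The dilates $f_r(z)=f(rz)$ are invertible in
$W$ and tend to $f$ in multiplier norm. So there are $c>0$ and $r<1$ such that
$|f_r|\ge c$ on $\supp\chi$ and $\|f_r(T)\|\le c/2$. Now use the identity
$\psi=\psi\,(\chi/f_r)^nf_r^n$ and let $n\to\infty$. The spectral radius
formula gives $\psi(T)=0$.
\end{proof}

\begin{lem}\label{lem:small}
If $0<t\le1$ and $N_t(\phi)\le e^{1/t}$, then
\[
\|\phi(T)\|\lesssim t^{-32}e^{4M_f(t^4)}\|\phi\|_\infty+e^{-1/t}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:powers}, the frequencies $|k|\le t^{-4}$ contribute at most a
constant times the first term. For $|k|>t^{-4}$ we have
$(t|k|)^{2/3}\ge\sqrt{|k|}$ and $\|T^k\|\lesssim e^{\sqrt{|k|}/2}$. These
frequencies therefore contribute $O(N_t(\phi)e^{-1/(2t^2)})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

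Lemma~\ref{lem:upper} gives $\beta_c(f)\le2-\dim_HE$, so we need only prove
cyclicity. In the first case we construct a function which is close to $1$ in
norm and very small on a covering of $E$. In the second case we show that,
modulo $[f]$, a polynomial of high frequency can be replaced by one that is
concentrated near $E$. We keep the notation of Section~\ref{sec:calculus}.

\subsection{Proof of Case 1: Hausdorff dimension less than one}

\begin{prop}\label{prop:hausdorff}
If $f\in\cA$ satisfies \eqref{T}, $0\le\beta<2$ and
$\dim_HE(f)<\min(1,2-\beta)$, then $f$ is cyclic in $\cD_\beta$.
\end{prop}

\begin{proof}
We may assume that $\beta\ge1$. Put $E=E(f)$, choose $d$ with
$\dim_HE<d<2-\beta$, and let $\varepsilon=(2-\beta-d)/4$. Fix a large integer
$J$. No constant below depends on $J$.

There is a finite covering of $E$ by dyadic squares with
$\sum\ell(Q)^d\le2^{-Jd}$. Among the coverings that use no generation finer than
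the finest one in it, choose one that minimizes this sum. Its squares have
generation at least $J$. By minimality,
$\sum_{Q\subset Q'}\ell(Q)^d\le\ell(Q')^d$ for every dyadic square $Q'$.

Let $j$ be a generation that occurs, and write $t=2^{-j}$. Let $Y_j$ be the
union of the chosen squares of that generation, and let $\nu_j$ be the counting
measure of their centers. Then
\begin{equation}\label{eq:nonconc}
\nu_j(\T^2)\le t^{-d},\qquad
\nu_j(Q')\le\max\{1,(2^it)^{-d}\}\quad\text{if }\ell(Q')=2^{-i}.
\end{equation}
Define
\begin{align*}
U_j(z)&=t^{1-\varepsilon}\int_{\T^2}\int_0^1
\frac{ds\,d\nu_j(\zeta)}
{1-(1-t)\bigl(sz_1\overline\zeta_1+(1-s)z_2\overline\zeta_2\bigr)}\\
&=t^{1-\varepsilon}\sum_{k\in\mathbb N_0^2}
\frac{(1-t)^{|k|}\,\widehat\nu_j(k)}{|k|+1}\,z^k .
\end{align*}
The denominator has positive real part on $(1+t)\D^2$. On $\T^2$ its real part
is at least $t$, and its modulus is $O(t)$ when $|z-\zeta|=O(t)$. Thus
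\begin{equation}\label{eq:Ularge}
\re U_j\ge0\text{ on }(1+t)\D^2,\qquad
\re U_j\ge ct^{-\varepsilon}\text{ on }(Y_j)_t .
\end{equation}
Since $\beta>d$, estimates \eqref{eq:fejer} and \eqref{eq:nonconc} give
\[
\|U_j\|_\beta^2\lesssim t^{2-2\varepsilon-d}
\sum_{i\ge0}2^{i\beta}e^{-2^it}\max\{1,(2^it)^{-d}\}
\lesssim t^{2-2\varepsilon-d-\beta}=t^{2\varepsilon}.
\]
Put $g_j=e^{-U_j}$ and $g=\prod_jg_j$. By \eqref{eq:exp},
\[
\|1-g\|_\beta\lesssim2^{-J\varepsilon},\qquad\|g/g_j\|_\beta\lesssim1 .
\]

Let $\chi_j=\chi_{Y_j,2^{-j}}$ and $\theta_j=\chi_j\prod_{i<j}(1-\chi_i)$. Then
$\sum\theta_j=1$ near $E$, so $\sum\theta_j(T)$ is the identity by
Lemma~\ref{lem:support}. For large $J$, \eqref{eq:N} gives
$N_t(\theta_jg_j)\le(Ct^{-2})^{j+1}\le e^{1/t}$, while \eqref{eq:Ularge} gives
$\|\theta_jg_j\|_\infty\le\exp(-ct^{-\varepsilon})$. By Lemma~\ref{lem:small}
and \eqref{T}, we obtain $\|(\theta_jg_j)(T)\|\lesssim2^{-j}$. Consequently
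\[
\cl1=\cl{1-g}+\sum_j(\theta_jg_j)(T)\cl{g/g_j}
\]
has norm $O(2^{-J\varepsilon})$. Letting $J\to\infty$ gives $1\in[f]$.
\end{proof}

This proves Theorem~\ref{thm:main}(i).

\subsection{Proof of Case 2: the packing bound}
Condition \eqref{D} enters only through the following lemma.

\begin{lem}\label{lem:weak}
Let $f\in\cA$ satisfy \eqref{T} and \eqref{D}, and let $\sigma>0$. There are
functions $G_n$, each the product of $f$ and a function holomorphic near
$\overline{\D^2}$, such that $G_n\to1$ locally uniformly in $\D^2$ and
\[
|G_n(r\zeta)|\le C(1-r)^{-\sigma},\qquad0\le r<1,\ \zeta\in\T^2,\ n\ge1 .
\]
\end{lem}

\begin{proof}
We may assume that $f=e^{-F}$ with $\re F\ge0$. Put $t_i=\exp(-2^i)$. Since
$M_f$ is nonincreasing, \eqref{D} gives $\sum_i2^i/(1+M_f(t_i))=\infty$. For
each $n$ we can therefore choose finitely many $\varepsilon_i\ge0$, $i\ge n$, with
\[
\sum_i\varepsilon_i=1,\qquad\varepsilon_i\le\frac{\sigma2^i}{4(1+M_f(t_i))}.
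\]
Set
\[
G_n(z)=\exp\sum_i\varepsilon_i\bigl(F((1-t_i)z)-F(z)\bigr).
\]
These functions have the required form and tend to $1$ locally uniformly.

Let $z=r\zeta$. The function $w\mapsto F(w\zeta)$ has nonnegative real part, so
its derivative is $O((1-|w|)^{-2})$, uniformly in $\zeta$. Hence the terms with
$t_i\le(1-r)^2$ contribute $O(1)$ to $\log|G_n(z)|$. The other terms have
$2^i<2\log\frac1{1-r}$, and they contribute at most
$\sum\varepsilon_iM_f(t_i)\le\sigma\log\frac1{1-r}$.
\end{proof}

Multiplication by a cutoff can push the spectrum of a polynomial out of
$\mathbb N_0^2$ if it lies near a coordinate axis. We avoid this by using a
cutoff that is holomorphic in one of the variables.

\begin{lem}\label{lem:local}
Let $f\in\cA$ satisfy \eqref{T}, and let $0\le\beta<2$. Let $\psi\in W$, and
suppose that $X=S\cap\supp\psi$ has $\dimB X<2-\beta$. There is $\sigma>0$ such
that
\[
\|\psi(T)\cl H\|\lesssim m^{-2\sigma}\|H\|_\infty
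\]
whenever $m$ is a power of $2$ and $H$ is a polynomial with spectrum in
$\{m\le|k|\le4m\}$.
\end{lem}

\begin{proof}
We may assume that $m$ is large. A de la Vall\'ee Poussin kernel in the first
variable splits $H$ into two polynomials of supremum norm $O(\|H\|_\infty)$. One
has spectrum in $\{k_1\ge m/4\}$. The other has spectrum in $\{k_1\le m/2\}$, and
hence in $\{k_2\ge m/2\}$. By symmetry we may suppose that $k_1\ge m/4$ on the
spectrum of $H$, and that $\|H\|_\infty=1$.

Put $t=m^{\varepsilon-1}$. The hypothesis on $X$ allows us to fix
$0<\varepsilon<1/2$ and $\sigma>0$ so that
\begin{equation}\label{eq:box}
m^{\beta+\varepsilon}|X_{2t}|\lesssim m^{-4\sigma}.
\end{equation}
Let $u$ be the indicator of $X_{2t}$, let $\widetilde u$ be its conjugate
function in the second variable, and put
$\Theta=\exp(-m^\varepsilon(u+i\widetilde u))$. Then $|\Theta|\le1$, the
spectrum of $\Theta$ lies in $\{k_2\ge0\}$, and $|\Theta|=\exp(-m^\varepsilon)$
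on $X_{2t}$. The mean of $\Theta(\zeta_1,\cdot)$ is
$\exp(-m^\varepsilon\int u(\zeta_1,\cdot))$. Therefore
\[
\int_{\T^2}|1-\Theta|^2\le2\int_{\T^2}(1-\re\Theta)\le2m^\varepsilon|X_{2t}| .
\]

Take $n=\lceil4\pi/t\rceil$ and $l=\lfloor m/(4n)\rfloor\asymp m^\varepsilon$.
The trigonometric polynomial
\[
\Bigl(\frac{\sin(nx/2)}{n\sin(x/2)}\Bigr)^{2l}
\]
is nonnegative, has degree at most $m/4$, and equals $1$ at $0$. Its mean is thus
at least $1/m$. It is at most $4^{-l}$ for $t/2\le|x|\le\pi$. Let $\kappa$ be its
tensor square, normalized to have mean one, and put $\eta=\kappa*(1-\Theta)$. Then
\begin{equation}\label{eq:eta}
|1-\eta|\le e^{-m^\varepsilon}+2m4^{-l}\le e^{-cm^\varepsilon}
\quad\text{on }X_t .
\end{equation}
The spectrum of $\eta$ lies in $[-m/4,m/4]\times[0,m/4]$. So $H\eta$ is a
holomorphic polynomial of degree at most $5m$, and \eqref{eq:box} gives
\[
\|H\eta\|_\beta^2\lesssim m^\beta\|\eta\|_{L^2}^2\lesssim m^{-4\sigma}.
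\]

The support of $\psi(1-\chi_{X,t})$ misses $S$. With
$\phi=H(1-\eta)\chi_{X,t}$, it follows that
\[
\psi(T)\cl H=\psi(T)\cl{H\eta}+\psi(T)\phi(T)\cl1 .
\]
For large $m$ we have
$N_t(\phi)\le Cm^4\exp((5m^\varepsilon)^{2/3})\le e^{1/t}$. By \eqref{eq:eta},
\eqref{T} and Lemma~\ref{lem:small}, the norm $\|\phi(T)\|$ decays faster than
every power of $m$.
\end{proof}

\begin{prop}\label{prop:packing}
Let $f\in\cA$ satisfy \eqref{T} and \eqref{D}, and let $\beta<2$. If $E(f)$ is a
countable union of sets, each of upper box dimension less than $2-\beta$, then
$f$ is cyclic in $\cD_\beta$.
\end{prop}

\begin{proof}
For $\beta<0$ we have
$\|g\|_\beta^2\asymp\int_0^1\|g(r\,\cdot)\|_0^2(1-r)^{-\beta-1}dr$.
Lemma~\ref{lem:weak} with $2\sigma<-\beta$ then gives $G_n\to1$ in $\cD_\beta$.

Let $\beta\ge0$, and suppose that $S\ne\varnothing$. Taking closures does not
change the upper box dimension. By Lemma~\ref{lem:support} and Baire's theorem,
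there is an open set $\Omega$ meeting $S$ with $\dimB(S\cap\Omega)<2-\beta$. Let
$\psi\in W$ be supported in $\Omega$. Take $\sigma$ from Lemma~\ref{lem:local},
and then $G_n$ from Lemma~\ref{lem:weak}.

Let $g=\sum_{j\ge0}\Pi_jg$ be a smooth Littlewood--Paley decomposition according
to total degree, with $\Pi_jg$ having spectrum in $\{2^{j-1}\le|k|\le2^{j+1}\}$
for $j\ge1$. The usual one-variable estimate, applied on each disc
$w\mapsto w\zeta$, gives
\[
\|\Pi_jg\|_\infty\lesssim\max_{\zeta\in\T^2}|g((1-2^{-j-1})\zeta)| .
\]
So $\|\Pi_j(1-G_n)\|_\infty$ is $O(2^{j\sigma})$ uniformly in $n$, and it tends to
zero for each fixed $j$. Since $G_n\in[f]$, Lemma~\ref{lem:local} and dominated
convergence give
\[
\|\psi(T)\cl1\|=\|\psi(T)\cl{1-G_n}\|
\lesssim\sum_j2^{-2j\sigma}\|\Pi_j(1-G_n)\|_\infty\longrightarrow0 .
\]
Thus $\Omega$ is negligible, although it meets $S$. This contradiction shows that
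$S$ is empty.
\end{proof}

The proposition applies to every $\beta<2-\dim_PE$, which completes the proof of
Theorem~\ref{thm:main}.

\section{Proofs of Theorems~\ref{thm:range} and~\ref{thm:cap}}

We first construct smooth functions with prescribed zeros. We then build the sets
for which \eqref{eq:formula} fails, and treat the exponent $\beta=2$. The last
subsection combines these ingredients.

\subsection{Smooth functions with a prescribed zero set}

\begin{prop}\label{prop:zero}
Let $E\subset\T^2$ be closed and nonempty, and let
$K=\{\zeta_1\zeta_2:\zeta\in E\}$. Suppose that
\[
|K_{2^{-j}}|\lesssim2^{-j/(\log_2j)^{1/4}},\qquad j\ge2 .
\]
Then there is $f\in A^\infty$ satisfying \eqref{L} with $E(f)=E$.
\end{prop}

\begin{proof}
For $i\ge1$ put
\[
t_i=2^{-2^i},\qquad\kappa_i=2^{-2^i/i^{1/4}},\qquad s_i=2^{-2^i/i^{1/2}},
\qquad a_i=2^ii^{3/4}.
\]
Then $|K_{t_i}|\lesssim\kappa_i$, and $\sum a_i\kappa_is_i^{-r}<\infty$ for every
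$r$. Choose $\rho_i:\T\to[0,1]$, supported in $K_{t_i}$ and equal to $1$ on
$K_{t_i/2}$, with $\|\rho_i\|_{C^r}\lesssim_rt_i^{-r}$. Let $u_i$ be holomorphic
on $\D$ and real at $0$, with $\re u_i=\rho_i$ on $\T$. Its Taylor coefficients
are $O(\kappa_i)$, and $\|u_i\|_{C^r}\lesssim_rt_i^{-r-1}$. On $\T^2$ set
\[
v_i(\zeta)=\chi_{E,s_i}(\zeta)\,u_i(\zeta_1\zeta_2),
\]
and let $F_i$ be the orthogonal projection of $v_i$ onto $H^2(\D^2)$.

A frequency $k+(n,n)$ with $n\ge0$ can lie outside $\mathbb N_0^2$ only if
$n<|k|$. Hence
\[
\|v_i-F_i\|_{C^r}\lesssim_r\kappa_i\sum_k|k|^{r+1}|\widehat\chi_{E,s_i}(k)|
\lesssim_r\kappa_is_i^{-r-3},
\]
and $\sum a_i(v_i-F_i)$ converges in $C^\infty(\T^2)$ to a function $v_0$. The sum
$v=\sum_{i\ge1}a_iv_i$ is locally finite off $E$. Moreover, $\re v_i\ge0$
everywhere and $\re v_i=1$ on $E_{t_i/4}$. It follows that the holomorphic
functions $\exp(-\sum_{i\le n}a_iF_i)$ converge uniformly on $\T^2$, and so on
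$\overline{\D^2}$. Their limit $f$ vanishes on $E$ and equals $e^{v_0-v}$ on
$\T^2\setminus E$.

Consider a point of $\T^2$ at distance $2^{-x}$ from $E$, with $x$ large. Only
indices with $s_i\ge2^{-x}$ contribute to $v$ near this point, and they satisfy
$2^i\lesssim x(\log x)^{1/2}$. The derivatives of $v$ of order $r$ are therefore at
most $\exp(C_rx(\log x)^{1/2})$ there. The largest $i$ with $t_i/4\ge2^{-x}$ gives
$\re v\ge a_i\gtrsim x(\log x)^{3/4}$. Thus each derivative of $e^{-v}$ is
$O(\dist(\cdot,E)^N)$ for every $N$. So $f$ is smooth on $\T^2$, and
$f\in A^\infty$.

Finally, if $\min(|z_1|,|z_2|)\le1-2^{-x}$, taking Poisson integrals gives
\[
\re F_i(z)\le\re u_i(z_1z_2)+\|v_i-F_i\|_\infty
\lesssim\min(1,2^x\kappa_i)+\kappa_is_i^{-3}.
\]
Multiply by $a_i$ and sum. The indices with $2^i/i^{1/4}\le2x$ contribute
$O(x\log x)$. For the others $2^x\kappa_i\le\kappa_i^{1/2}$, so they contribute
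$O(1)$. This proves \eqref{L}.
\end{proof}

If $\dimB E<1$, then $|K_t|=O(t^c)$ for some $c>0$. Hence
Corollary~\ref{cor:sets} follows from Proposition~\ref{prop:zero} and
Theorem~\ref{thm:main}(i).

\subsection{Noncyclicity on sets of capacity zero}\label{sec:digits}
For $A\subset\mathbb N$ write
\[
A(j)=\#(A\cap[1,j]),\qquad
C_A=\Bigl\{\sum_{j\in A}\epsilon_j2^{-j}:\epsilon_j\in\{0,1\}\Bigr\}.
\]
The \emph{natural measure} on $C_A$ is obtained by choosing the digits
independently and uniformly. It gives mass $O(2^{-A(j)})$ to intervals of length
$2^{-j}$. Put
\[
\Phi(x,y)=(e^{2\pi i(x+y)},e^{2\pi i(x-y)}),\qquad E_{A,B}=\Phi(C_A\times C_B).
\]
Since $\Phi$ is locally a similarity, the standard formulas for such sets
\cite{BP} give
\begin{equation}\label{eq:dims}
\begin{aligned}
\dim_HE_{A,B}&=\liminf_{j\to\infty}\frac{A(j)+B(j)}j,\\
\dim_PE_{A,B}=\dimB E_{A,B}&=\limsup_{j\to\infty}\frac{A(j)+B(j)}j .
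\end{aligned}
\end{equation}
Proposition~\ref{prop:zero} applies to every nonempty closed subset of
$\Phi(C_A\times\mathbb R)$, provided that
\begin{equation}\label{eq:sparse}
j-A(j)\ge j/(\log_2j)^{1/4}\quad\text{for all large }j .
\end{equation}

Let $m_0=1$ and $m_i=q_im_{i-1}$, where $q_i=2+\lfloor i^{1/20}\rfloor$. Define
$A$ by removing from $\mathbb N$
\begin{itemize}
\item the single integer $m_i+1$, for each odd $i$;
\item the block $(m_i,m_i+m_{i-1}]$, for each even $i\ge2$.
\end{itemize}
Then $A$ has density one. If $m_i<j\le m_{i+1}$ and $i$ is large, then
$j-A(j)\ge m_{i-3}\ge j/q_{i+1}^4$ and $\log_2j\ge i$. So \eqref{eq:sparse} holds.

Given $1\le h\le\gamma<2$, put
\[
d_i=\begin{cases}\max(0,\,h-1-q_i^{-1/2}),&i\text{ odd},\\
\min(1,\,\gamma-1+q_i^{-1/2}),&i\text{ even}.\end{cases}
\]
Choose $B$ with $B(j)-B(m_{i-1})=\lfloor d_i(j-m_{i-1})\rfloor$ for
$m_{i-1}<j\le m_i$. By \eqref{eq:dims}, the set $E=E_{A,B}$ has Hausdorff
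dimension $h$, and packing and upper box dimension $\gamma$. Neither this nor the
next proposition is affected if finitely many elements are deleted from $B$.

\begin{prop}\label{prop:example}
\leavevmode
\begin{enumerate}[\rm(i)]
\item If $h>1$, then $\capa_\beta(E)=0$ if and only if $\beta\le2-h$.
\item Let $f\in\cA$ vanish on $E$. If $f\in A^\infty$, or if $h>1$, then $f$ is
not cyclic in $\cD_{2-\gamma}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Runge's theorem, for each proper closed arc of $\T$ there is a polynomial $P$
with $P(0)=0$ and $\re P\ge1$ on that arc. Both parts use this fact.

(i) By Lemma~\ref{lem:upper}, it suffices to consider $\beta=2-h$. Take such a $P$
for the upper half circle, and let $m=m_i$ with $i$ odd. As $m+1\notin A$, the
polynomial $H=P((z_1z_2)^{2^{m-1}})$ has real part at least $1$ on $E$. Let $\eta$
be the convolution of the indicator of $E_{2^{-m}}$ with the Fej\'er kernel of
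degree $2^{m-1}$ in each variable. Then $\eta\ge c$ on $E$, and $H\eta$ is a
holomorphic polynomial of degree $O(2^m)$. Moreover,
\[
\|H\eta\|_\beta^2\lesssim2^{\beta m}|E_{2^{-m}}|
\lesssim2^{B(m)-(h-1)m}\lesssim2^{(1-\sqrt{q_i})m_{i-1}}\longrightarrow0 .
\]
By \eqref{eq:energy}, every probability measure on $E$ has infinite energy.

(ii) Put $\beta=2-\gamma$. We construct complex densities whose nonnegative
frequencies are almost unaffected by the digits removed at the odd stages.

\emph{Step 1: reduction to one variable.} Let $\nu$ be the natural measure on
$C_B$, regarded as a measure on $\mathbb R/\mathbb Z$. For $G\in\cA$ set
$G^\sharp(x)=\int G(\Phi(x,y))\,d\nu(y)$. Its Fourier coefficients $c_a$ vanish for
$a<0$, and $c_a=\sum_{|k|=a}\widehat G(k)\widehat\nu(k_2-k_1)$ for $a\ge0$. By
Cauchy--Schwarz, for every $\alpha\le2$,
\begin{equation}\label{eq:sharpnorm}
\sum_{a\ge0}\frac{|c_a|^2}{w_\alpha(a)}\le\|G\|_\alpha^2,\qquad
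w_\alpha(a):=(a+1)^{-\alpha}\sum_{|l|\le a}|\widehat\nu(l)|^2 .
\end{equation}
By \eqref{eq:fejer},
\begin{equation}\label{eq:w}
w_\alpha(a)\lesssim a^{1-\alpha}2^{-B(j)}\qquad\text{for }a\ge2^{j-1}.
\end{equation}
If $G\in A^\infty$, then $G^\sharp$ is smooth. If $h>1$, then
$w_2(a)\lesssim a^{-1-\delta}$ for some $\delta>0$, so \eqref{eq:sharpnorm} gives
$\sum|c_a|a^{\delta/4}<\infty$. In both cases $G^\sharp$ is H\"older continuous.

For a smooth $1$-periodic function $\lambda$ put
$\|\lambda\|_*^2=\sum_{a\ge0}|\widehat\lambda(a)|^2w_\beta(a)$. Then
\begin{equation}\label{eq:pair}
|\widehat\lambda(0)|\le\|\lambda\|_*\lesssim\|\lambda\|_{C^1},\qquad
\Bigl|\int_0^1G^\sharp\,\overline\lambda\,dx\Bigr|\le\|G\|_\beta\|\lambda\|_* .
\end{equation}

\emph{Step 2: the densities.} Fix a smooth $\psi\ge0$ of integral one, supported in
$(0,1)$. Let $\psi_{[l]}$ be the $1$-periodic function equal to $2^l\psi(2^lx)$ on
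$[0,1]$. Fix also a smooth $1$-periodic $\chi$ which, on $[0,1]$, is supported in
$(0,1/2)$ and equals $1$ on $[1/8,3/8]$. Take $P$ as above for the arc
$\{e^{2\pi ix}:3/8\le x\le9/8\}$, and let $p(x)=\overline{P(e^{2\pi ix})}$. Put
\[
\phi_j=e^{-4m_jp},\qquad
\Psi_j(x)=\begin{cases}(\chi\phi_j)(2^{m_j}x),&j\text{ odd},\\
\psi_{[m_{j-1}]}(2^{m_j}x),&j\text{ even}.\end{cases}
\]
The spectrum of $\phi_j-1$ is strictly negative, and
\begin{equation}\label{eq:hidden}
\|(1-\chi)\phi_j\|_{C^1}\lesssim m_je^{-4m_j}.
\end{equation}
For a large $n$, to be fixed below, define
\[
\lambda_n=\psi_{[2m_n]},\qquad\lambda_j=\lambda_{j-1}\Psi_j\quad(j>n).
\]
The factor with index $l$ has $C^r$ norm at most $2^{C_rm_l}$, and
$\sum_{l\le j}m_l\le2m_j$. After enlarging $C_r$ we get
\begin{equation}\label{eq:Cr}
\|\lambda_j\|_{C^r}\le2^{C_rm_j},
\end{equation}
with $C_r$ independent of $j$ and $n$. If $x\in[0,1)$ and $\lambda_j(x)\ne0$, then
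the binary digits of $x$ vanish at all places in $[1,m_{j+1}]\setminus A$. So $x$
lies within $2^{-m_{j+1}}$ of $C_A$.

\emph{Step 3: the increments.} We claim that
\begin{equation}\label{eq:increment}
\|\lambda_j-\lambda_{j-1}\|_*\le2^{-m_{j-1}}
\end{equation}
for all $j>n$, provided that $n$ is large. Write $m=m_j$ and $\mu=m_{j-1}$, so that
$m/\mu=q_j\to\infty$. Split $\lambda_{j-1}=\lambda^{\rm lo}+\lambda^{\rm hi}$,
where $\lambda^{\rm lo}$ carries the frequencies $|a|<2^{m-1}$. By \eqref{eq:Cr},
\[
\|\lambda^{\rm hi}\|_{C^1}\lesssim_r2^{C_r\mu-(r-2)m}\quad(r\ge3),\qquad
\|\lambda^{\rm lo}\|_{C^1}\le2^{C\mu}.
\]
A sufficiently large fixed $r$ gives
$\|\lambda^{\rm hi}(\Psi_j-1)\|_*\le2^{-m}$ for large $j$. It remains to estimate
$\Delta=\lambda^{\rm lo}(\Psi_j-1)$.

If $j$ is odd, then
\[
\Delta(x)=\lambda^{\rm lo}(x)\,(\phi_j-1)(2^mx)
-\lambda^{\rm lo}(x)\,((1-\chi)\phi_j)(2^mx).
\]
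The first term has only negative frequencies, so it does not contribute to
$\|\Delta\|_*$. By \eqref{eq:hidden}, the second has $C^1$ norm
$O(2^{C\mu+m}me^{-4m})$. Hence $\|\Delta\|_*\le2^{-m}$ for large $j$.

If $j$ is even, then $\Psi_j$ has mean one and period $2^{-m}$. So $\Delta$ has
spectrum in $\{|a|\ge2^{m-1}\}$. Also $\|\Delta\|_\infty\le2^{C\mu}$ and
$\|\Delta\|_{C^1}\le2^{m+C\mu}$. By \eqref{eq:w} and the choice of $d_j$,
\[
\|\Delta\|_*^2\lesssim2^{-\beta m-B(m)}\sum_a|a||\widehat\Delta(a)|^2
\lesssim2^{(\gamma-1)m-B(m)+C\mu}\lesssim2^{(C-\sqrt{q_j})\mu}.
\]
None of the constants depends on $n$, and \eqref{eq:increment} follows.

\emph{Step 4: conclusion.} Fix $n$ so large that \eqref{eq:increment} holds and
$\sum_{j>n}2^{-m_{j-1}}\le1/2$. Then $L:=\sup_j\|\lambda_j\|_*$ is finite, and
$|\widehat\lambda_j(0)|\ge1/2$ for all $j\ge n$. Let $G$ be a polynomial multiple
of $f$. Then $G^\sharp$ vanishes on $C_A$ and is H\"older of some order $\tau>0$.
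By Step~2,
\[
\Bigl|\int_0^1G^\sharp\,\overline{\lambda_j}\,dx\Bigr|
\lesssim_G2^{-\tau m_{j+1}+C_0m_j}\longrightarrow0 .
\]
Applying \eqref{eq:pair} to $1-G$ and letting $j\to\infty$, we obtain
$\|1-G\|_\beta\ge1/(2L)$. Thus $f$ is not cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Take $h=2-b'$ and $\gamma=2-b$, and let $f$ be given by
Proposition~\ref{prop:zero} for the set $E$ above. Theorem~\ref{thm:main}(ii)
gives $\beta_c(f)\ge b$. Proposition~\ref{prop:example} gives the remaining
assertions.
\end{proof}

\subsection{Cyclicity at the largest exponent}

\begin{prop}\label{prop:two}
Let $f\in A^\infty$ satisfy \eqref{L}. Suppose that, for arbitrarily small $t$,
the set $E=E(f)$ can be covered by at most $(\log(1/t))^{1/6}$ discs of radius
$t$. Then $f$ is cyclic in $\cD_2$.
\end{prop}

\begin{proof}
Fix such a small $t$ and put $a=(\log(1/t))^{-1/2}$. For the center $\zeta$ of each
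disc let
\[
w_j=1-(1-t)z_j\overline\zeta_j,\qquad V=w_1^{3/4}+w_2^{3/4},\qquad
U_\zeta=(t^{1/2}/V)^a .
\]
On $(1+t)\D^2$ we have $|\arg V|<3\pi/8$, and so $\re U_\zeta\ge|U_\zeta|/2$.
Consider the part of $\T^2$ where $2^{-l-1}<t+|z-\zeta|\le2^{-l}$. There
$|V|\asymp2^{-3l/4}$ and $|U_\zeta|\asymp u_l:=(t^{1/2}2^{3l/4})^a$. Since
$|RV|\lesssim|w_1|^{-1/4}+|w_2|^{-1/4}$, the integral of $|RV/V|^2$ over this part
is $O(1)$. The numbers $u_l$ form a geometric progression of ratio $2^{3a/4}$, so
\[
\|R(e^{-U_\zeta})\|_0^2\lesssim a^2\sum_lu_l^2e^{-cu_l}\lesssim a .
\]
As $0<U_\zeta(0)\le t^{a/2}$, the product $g=\prod_\zeta e^{-U_\zeta}$ satisfies
\[
\|1-g\|_2\lesssim(\log(1/t))^{1/6}\bigl(a^{1/2}+t^{a/2}\bigr)\longrightarrow0 .
\]
On $E_t$ we have $|g|\le\exp(-ct^{-a/4})$, and $t^{-a/4}$ grows faster than every
power of $\log(1/t)$. By Lemma~\ref{lem:support}, $g(T)=(g\chi_{E,t})(T)$. This
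tends to zero in norm by \eqref{L}, \eqref{eq:N} and Lemma~\ref{lem:small}. Hence
$\cl1=0$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:range}}
Put $\gamma=2-b$, so that $h\le\gamma\le p$. The hypotheses give $h=\gamma$ if
$\gamma\le1$, and $h\ge1$ if $\gamma>1$. We take $f=f_0f_1$. The first factor fixes
the packing dimension, and the second fixes the remaining data. Each nonconstant
factor is obtained from its zero set by Proposition~\ref{prop:zero}.

Start with a subset of $\mathbb N$ of density $p/2$ that satisfies
\eqref{eq:sparse}. For $p=2$, use the set of Section~\ref{sec:digits}. Remove the
blocks $(n_i,2^{13n_i}]$, where $n_{i+1}\ge i\,2^{13n_i}$, and call the result
$A'$. The set $E_{A',A'}$ has Hausdorff dimension $0$ and packing dimension $p$. It
is covered by $4^{n_i}$ discs of radius $C2^{-2^{13n_i}}$. By
Proposition~\ref{prop:two}, the corresponding function $f_0$ is cyclic in $\cD_2$.

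Functions in $A^\infty$ multiply every $\cD_\beta$, so $[f_0f_1]=[f_1]$ for
$\beta\le2$. For $\beta>2$ the product is not cyclic, by Lemma~\ref{lem:upper}. It
therefore suffices to find $f_1$ with the required cyclicity for $\beta\le2$, with
$\dim_HE(f_1)=h$ and $\dim_PE(f_1)\le\gamma$.

\emph{Cyclicity exactly for $\beta<b$, where $b>0$.} If $\gamma>1$, take the zero
set of Proposition~\ref{prop:example}. If $\gamma\le1$, take $E_{A,A}$ with
$A(j)=\gamma j/2+\sqrt j+O(1)$. By \eqref{eq:fejer}, the image under $\Phi$ of the
product of the natural measures has $b$-energy $O(\sum_j2^{-2\sqrt j})$. In either
case $f_1$ is not cyclic in $\cD_b$. It is cyclic for $\beta<b$ by
Theorem~\ref{thm:main}(ii).

\emph{Cyclicity exactly for $\beta\le b$.} If $\gamma=0$, then $f=f_0$ already
works. Otherwise choose positive numbers $\gamma_n$ increasing strictly to $\gamma$.
If $\gamma\le1$, let $A=\varnothing$ and let $B_n$ have density $\gamma_n$. If
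$\gamma>1$, take all $\gamma_n>1$, and let $A$ and $B_n$ be the sets of
Section~\ref{sec:digits} for the pair $(\min(h,\gamma_n),\gamma_n)$. Delete
$1,\dots,n$ from $B_n$. Then $0\in C_{B_n}\subset[0,2^{-n}]$, so the set
\[
\bigcup_nE_{A,B_n}\subset\Phi(C_A\times\mathbb R)
\]
is closed. It has Hausdorff dimension $h$ and packing dimension $\gamma$. Take it
as the zero set of $f_1$. Each piece has upper box dimension $\gamma_n<2-b$, so
$f_1$ is cyclic in $\cD_b$ by Proposition~\ref{prop:packing}. It is not cyclic for
$\beta>b$. This follows from Lemma~\ref{lem:upper} if $\gamma\le1$, and from
Proposition~\ref{prop:example}(ii) with large $n$ if $\gamma>1$. \qed

\section{Proof of Theorem~\ref{thm:sharp}}

\subsection{Proof of (i) and (ii)}
Let $e_j$ be integers with $e_0=0$, $e_{j+1}-e_j\in\{0,1\}$ and
$\sum2^{-e_j}<\infty$. Define $A$ by $A(j)=j-e_j$, and let
$K=\{e^{2\pi ix}:x\in C_A\}$, with natural measure $\mu$. Since
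$\sum_j|K_{2^{-j}}|<\infty$, the function $\log\dist(\cdot,K)$ is integrable on
$\T$; that is, $K$ is a Carleson set.

Let $\mu_j$ be normalized Lebesgue measure on the $2^{A(j)}$ arcs of generation $j$
in the construction of $K$. Choose $c_j>0$ with $\sum c_j<\infty$ and
$c_j2^{e_j}\to\infty$. With $\mathcal H\nu(w)=\int\frac{\xi+w}{\xi-w}\,d\nu(\xi)$,
set
\[
\varphi(w)=\exp\Bigl(-\mathcal H\mu(w)
-\sum_{j\ge1}c_j\,\mathcal H\mu_j\bigl((1-2^{-j})w\bigr)\Bigr),\qquad
f(z)=\varphi\Bigl(\frac{z_1+z_2}2\Bigr).
\]
The $j$th term of the sum has real part at least a constant times $c_j2^{e_j}$ when
$\dist(w,K)\le2^{-j}$. Thus $\varphi(w)=O(\dist(w,K)^N)$ for every $N$. For
$\xi\in\supp\mu_j$ we have $|\xi-(1-2^{-j})w|\gtrsim\dist(w,K)$, so the $r$th
derivative of the exponent is $O(\dist(w,K)^{-r-1})$. Hence $f\in A^\infty$, and
$E(f)=\{(\xi,\xi):\xi\in K\}$.

Each of $\mu$ and $\mu_j$ gives mass $O(2^{e_l-l})$ to arcs of length $2^{-l}$.
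Their Poisson integrals are therefore $O(2^{e_l})$ for $|w|\le1-2^{-l}$. As
$e_{l+2}\le e_l+2$, this gives
\begin{equation}\label{eq:Mf}
M_f(t)\lesssim2^{e_l}\qquad\text{for }2^{-l-1}<t\le2^{-l}.
\end{equation}

Suppose that $f$ were cyclic in some $\cD_\beta$, where we may take $\beta<0$. By
Cauchy--Schwarz, restriction to the diagonal maps $\cD_\beta$ boundedly into the
weighted Bergman space of $\D$ with coefficient weights $(n+1)^{\beta-1}$. So
$\varphi$ would be cyclic there, and so would its inner divisor
$e^{-\mathcal H\mu}$. This contradicts the Korenblum--Roberts theorem
\cite{Kor,Rob}, by which a singular inner function is cyclic in such a space only
if its measure vanishes on every Carleson set. Hence $\beta_c(f)=-\infty$.

For (i), take $e_j=\lfloor\theta j\rfloor$. Then $\dim_PE(f)=1-\theta$, and
\eqref{eq:Mf} gives $M_f(t)=O(t^{-\theta})$.

For (ii), put $\omega_j=\min(\omega(2^{-j}),(j+1)^2)$. This sequence is
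nondecreasing, and $\sum1/\omega_j<\infty$. Define
\[
e_j=\min_{0\le l\le j}\bigl(\lfloor\log_2\omega_l\rfloor+j-l\bigr).
\]
The increments of $e_j$ lie in $\{0,1\}$, and
$\sum_j2^{-e_j}\le2\sum_j\sum_{l\le j}2^{l-j}/\omega_l<\infty$. Since
$2^{e_j}\le\omega_j$, estimate \eqref{eq:Mf} gives both $M_f=O(\omega)$ and
\eqref{T}.

\subsection{Proof of (iii)}
Let $V=(1-z_1)^{3/4}+(1-z_2)$ and $f=V^2e^{-1/V}$. We have $\re V\ge0$ and
$Rf=(2V+1)e^{-1/V}RV\in H^2(\D^2)$. So $f\in\cA$, and $f$ vanishes only at $(1,1)$.

Since $|V|\gtrsim|1-z_1|^{3/4}$, we have $|f(z)|\ge|g(z_1)|$, where
$g(w)=\exp(-C(1-w)^{-3/4})$ and $C$ is large. Thus $g(z_1)\in[f]$ in $H^2(\D^2)$.
As $g$ is outer, $f$ is cyclic in $H^2(\D^2)$.

For $\beta>1$, restriction to $\{1\}\times\D$ maps $\cD_\beta$ boundedly into
$H^2(\D)$. The restriction of $f$ is $(1-z_2)^2e^{-1/(1-z_2)}$, which is not outer.
Therefore $f$ is not cyclic in $\cD_\beta$ for any $\beta>1$. \qed

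\end{document}
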